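\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MOM}[1]{\mathrm{MOM}_K(#1)}

\title{A short proof of the risk bounds for minmax MOM estimators\\
with Lipschitz and convex losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

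\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chinot, Lecu\'e and Lerasle
\cite{CLL} on minmax median-of-means (MOM) estimators with a Lipschitz and
convex loss. The assumptions and the risk bounds are unchanged, and the
probability of failure drops from $\exp(-K/2016)$ to $\exp(-K/224)$, where
$K$ is the number of blocks.

Earlier proofs control the number of deviating blocks through two rounds of
symmetrization and contraction, one on the blocks and one on the
observations. Here the round on the blocks disappears. The number of
deviating blocks is compared directly with the ordinary empirical process,
by an inequality for positive parts whose proof is a telescoping sum. The
only result used without proof is the bounded differences inequality.
\end{abstract}

\section{Introduction}

This note deals with learning from heavy-tailed and corrupted data when the
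loss is a Lipschitz and convex function of the prediction. The logistic,
hinge, Huber and quantile losses are of this type.

Let $(X,Y)\in\cX\times\cY$ have distribution $P$, and let $F$ be a class of
measurable functions from $\cX$ to a convex set $\bar\cY\subset\R$. The loss
of $f\in F$ is $\ell_f(x,y)=\bar\ell(f(x),y)$. From data
$(X_i,Y_i)_{i=1}^N$, one seeks to estimate the oracle $f^*$, the minimizer
of $P\ell_f$ over $F$. Two structural hypotheses are in force throughout.

\begin{Assumption}\label{a:loss}
All the maps $\bar\ell(\cdot,y)$, $y\in\cY$, are convex and Lipschitz with a
common constant $L>0$.
\end{Assumption}

\begin{Assumption}\label{a:convex}
$F$ is a convex set of functions.
\end{Assumption}

Minmax MOM estimators \cite{LL} combine medians of means \cite{NY,JVV,AMS}
with the minmax approach of \cite{AC}. The main result of Chinot, Lecu\'e
and Lerasle \cite[Theorem~2]{CLL} bounds their $L_2$ error and their excess
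risk with exponentially large probability. It requires only second moments
of the design and a local Bernstein condition, and it allows outliers.

The difficult point is to show that, simultaneously for all $f$ near $f^*$,
few block means deviate from their expectation. This is usually done by the
method of Mendelson \cite{Men} and of Lugosi and Mendelson \cite{LM1,LM2};
see \cite{LL,LLM,CLL,Ler}. The indicator of a deviation is majorized by a
Lipschitz function. The resulting sum over blocks is centered, symmetrized
and contracted. It is then symmetrized again over the observations, and
contracted again to remove the loss.

In contrast with these works, we neither symmetrize nor contract at the
level of the blocks. We use instead the following inequality, valid for any
independent integrable processes $Z_1,\dots,Z_n$:
\begin{equation}\label{eq:key}
\E\sup_f\sum_{k=1}^n Z_k(f)^+
\;\le\;\E\sup_f\sum_{k=1}^n Z_k(f)+\sum_{k=1}^n\sup_f\E Z_k(f)^-\enspace.
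\end{equation}
Its proof takes a few lines. When $Z_k(f)$ is the deviation on block $k$,
the left-hand side controls the number of deviating blocks. On the right are
the expected supremum of the usual empirical process and a term that
involves one function at a time. These give the two terms in the rate of
\cite{CLL}.

Section~\ref{sec:mom} recalls the estimators and states the theorem.
Section~\ref{sec:comp} compares the argument with earlier ones and says what
is borrowed from them. The proof is in Appendix~\ref{app:proof}. A textbook
inequality that it uses is reproved in Appendix~\ref{app:sym}.

\paragraph*{Notations}
We write $a^+=\max(a,0)$, $a^-=\max(-a,0)$ and $Qg=\int g\,\mathrm{d}Q$. The
law of $X$ is $\mu$, and $\|\cdot\|_{L_2}$ is the norm of $L_2(\mu)$, a
space that contains $F-f^*$. The excess loss is $\cL_f=\ell_f-\ell_{f^*}$.
It satisfies $|\cL_f|\le L|f-f^*|$ and $P\cL_f\ge0$ for all $f\in F$.
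Measurability is handled by the usual convention that suprema of processes
can be computed along a countable set of indices. By monotone convergence,
it is then enough to bound expected suprema over finite sets.

\section{Minmax MOM estimators}\label{sec:mom}

\subsection{The estimators}

The set $\{1,\dots,N\}$ is the disjoint union of two fixed but unknown sets
$\cI$ and $\cO$. The data indexed by $\cO$ are arbitrary. For $i\in\cI$, let
$P_i$ be the law of $(X_i,Y_i)$ and $\mu_i$ that of $X_i$.

\begin{Assumption}\label{a:inliers}
The pairs $(X_i,Y_i)$, $i\in\cI$, are independent. For all $i\in\cI$ and
$f\in F$, one has $P_i\cL_f=P\cL_f$ and
$\|f-f^*\|_{L_2(\mu_i)}=\|f-f^*\|_{L_2}$.
\end{Assumption}

Split $\{1,\dots,N\}$ into blocks $B_1,\dots,B_K$ of size $N/K$. As in
\cite{CLL}, $K$ is taken to divide $N$; Remark~\ref{rem:div} covers the
other case. For a function $g$, put
$P_{B_k}g=(K/N)\sum_{i\in B_k}g(X_i,Y_i)$, and let $\MOM{g}$ be a median of
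$P_{B_1}g,\dots,P_{B_K}g$, with any convention when $K$ is even. A minmax
MOM estimator is any
\begin{equation}\label{eq:est}
\hat f\in\argmin_{f\in F}\,\sup_{g\in F}\MOM{\ell_f-\ell_g}\enspace.
\end{equation}

\subsection{Theoretical results}

\subsubsection{Setting}

Let $(\sigma_i)_{i\in\cI}$ be independent uniform signs, independent of the
inliers. For $J\subset\cI$ and $r>0$, define
\[
\cR_J(r)=\E\sup_{f\in F:\ \|f-f^*\|_{L_2}\le r}
\Big|\sum_{i\in J}\sigma_i(f-f^*)(X_i)\Big|\enspace.
\]
The complexity parameter is any real number $\tilde r_2(\gamma)$ such that
\begin{equation}\label{eq:comp}
\tilde r_2(\gamma)\ge\inf\big\{r>0:\ \cR_J(r)\le\gamma r^2|J|
\text{ for all }J\subset\cI\text{ with }|J|\ge N/2\big\}\enspace.
\end{equation}
The Bernstein condition is needed on a single sphere.

\begin{Assumption}\label{a:bern}
For some $A>0$, with $\gamma=1/(575AL)$ and
\[
C_{K,r}=\max\Big(\tilde r_2^2(\gamma),\ 864A^2L^2\frac KN\Big)\enspace,
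\]
every $f\in F$ with $\|f-f^*\|_{L_2}^2=C_{K,r}$ satisfies
$P\cL_f\ge C_{K,r}/A$.
\end{Assumption}

\subsubsection{Main result}

\begin{Theorem}\label{thm:main}
Suppose that Assumptions~\ref{a:loss}--\ref{a:bern} hold and that
$7|\cO|/3\le K\le N$. Then, with probability at least $1-\exp(-K/224)$, the
estimator \eqref{eq:est} satisfies
\[
\|\hat f-f^*\|_{L_2}^2\le C_{K,r}
\qquad\text{and}\qquad
P\cL_{\hat f}\le\frac{2}{3A}\,C_{K,r}\enspace.
\]
\end{Theorem}

This is \cite[Theorem~2]{CLL}, with $224$ in place of $2016$. The condition
$|\cO|\le3N/7$ stated there follows from the range of $K$.

\section{Comparison with earlier proofs}\label{sec:comp}

Let $Z_k(f)=(P-P_{B_k})\cL_f$. In \cite{CLL}, the indicator of a large value
of $|Z_k(f)|$ is bounded by a ramp function $\phi$. The shortest variant we
know, in the proof of \cite[Theorem~2]{LM2}, takes for $\phi$ a multiple of
the absolute value. In both cases one goes through the chain
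\begin{align*}
\sum_k\phi(Z_k)
&\ \longrightarrow\ \sum_k\big(\phi(Z_k)-\E\phi(Z_k)\big)
\ \longrightarrow\ \sum_k\epsilon_k\phi(Z_k)
\ \longrightarrow\ \sum_k\epsilon_kZ_k\\
&\ \longrightarrow\ \sum_i\sigma_i\cL_f(X_i,Y_i)
\ \longrightarrow\ \sum_i\sigma_i(f-f^*)(X_i)\enspace,
\end{align*}
where the $\epsilon_k$ are signs attached to the blocks and each arrow is a
comparison of expected suprema. The last arrow is specific to Lipschitz
losses. The second and fourth arrows are symmetrizations, and the third and
fifth are applications of the contraction principle
\cite[Theorem~4.12]{LT}.

Inequality \eqref{eq:key} replaces the whole first line, and its proof calls
on no other result. It leads to $\sum_kZ_k$, which is a multiple of the
ordinary empirical process. What remains is the standard bound on the
expected supremum of that process, as for empirical risk minimization. No
constant is lost in \eqref{eq:key}, which is an equality when there is only
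one function $f$.

The other ingredients are borrowed. The reduction to a ball by convexity is
the homogeneity argument of \cite{CLL} (see also \cite{Ler}), which
Lemma~\ref{lem:det} condenses. Applying the bounded differences inequality
to the count itself, and bounding its mean by Markov's inequality, comes
from \cite{LM2}. Changing one summand at a time while the others are frozen
is the scheme of Lindeberg's method and of the classical proofs of the
contraction principle \cite{LT,MZ}. We have not found \eqref{eq:key}, or its
use for medians of means, in the literature.

\section{Conclusion}

The theorem of \cite{CLL} follows from convexity, from the bounded
differences inequality, and from the usual bound in expectation for
empirical means. Inequality \eqref{eq:key} is the only link needed between
empirical means and their median. It involves no property of the loss, so it
applies to other median-of-means processes as well.

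\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Set
\[
\rho=\sqrt{C_{K,r}},\qquad t=\frac{\rho^2}{3A},\qquad
\cF=\{f\in F:\|f-f^*\|_{L_2}\le\rho\}\enspace.
\]
Call the block $B_k$ \emph{good for $f$} if $P_{B_k}\cL_f\ge P\cL_f-t$. Let
$\Omega_K$ be the event that every $f\in\cF$ has more than $K/2$ good
blocks. We show that the risk bounds hold on $\Omega_K$, and then that
$\Omega_K$ is likely.

\subsection{Deterministic argument}

\begin{Lemma}\label{lem:det}
On $\Omega_K$, one has $\hat f\in\cF$ and $P\cL_{\hat f}\le2t$.
\end{Lemma}

\begin{proof}
Put $b(f)=P\cL_f-t$ for $f\in\cF$, and $b(f)=2t$ for $f\in F\setminus\cF$.
We claim that every $f\in F$ satisfies $P_{B_k}\cL_f\ge b(f)$ on more than
$K/2$ blocks. For $f\in\cF$, this is the definition of $\Omega_K$. For
$f\notin\cF$, let $\lambda=\rho/\|f-f^*\|_{L_2}<1$ and
$f_0=f^*+\lambda(f-f^*)\in\cF$. Then $\cL_{f_0}\le\lambda\cL_f$ pointwise by
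convexity, and $P\cL_{f_0}\ge3t$ by Assumption~\ref{a:bern}. So
$P_{B_k}\cL_f\ge2t/\lambda\ge2t$ on every block that is good for $f_0$,
which proves the claim.

It follows that $\MOM{\cL_f}\ge b(f)$ and $\MOM{-\cL_f}\le-b(f)\le t$ for
all $f\in F$. By \eqref{eq:est},
\[
b(\hat f)\le\MOM{\ell_{\hat f}-\ell_{f^*}}
\le\sup_{g\in F}\MOM{\ell_{\hat f}-\ell_g}
\le\sup_{g\in F}\MOM{\ell_{f^*}-\ell_g}\le t\enspace.
\]
The inequality $b(\hat f)\le t$ gives both conclusions.
\end{proof}

\subsection{Stochastic argument}

We first prove \eqref{eq:key}. Taking positive parts amounts to deleting,
for each $f$, the negative summands. They are put back one index at a time,
and the cost of index $k$ is charged to a function chosen without looking at
$Z_k$.

\begin{Lemma}\label{lem:key}
Let $T$ be a finite set and let $Z_1,\dots,Z_n$ be independent integrable
random vectors in $\R^T$. Then
\[
\E\max_{f\in T}\sum_{k=1}^nZ_k(f)^+
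\le\E\max_{f\in T}\sum_{k=1}^nZ_k(f)
+\sum_{k=1}^n\max_{f\in T}\E Z_k(f)^-\enspace.
\]
\end{Lemma}

\begin{proof}
For $0\le k\le n$, let
$M_k=\max_T\big(\sum_{j\le k}Z_j^++\sum_{j>k}Z_j\big)$. Fix $k\ge1$, and let
$g$ be the first maximizer, in a fixed ordering of $T$, of
$h=\sum_{j<k}Z_j^++\sum_{j>k}Z_j$. Then
$M_{k-1}=\max_T(h+Z_k)\ge h(g)+Z_k(g)$. Since $h+Z_k^+=\max(h,h+Z_k)$,
\[
M_k=\max\big(h(g),M_{k-1}\big)\le M_{k-1}+Z_k(g)^-\enspace.
\]
As $g$ is independent of $Z_k$, we get
$\E M_k-\E M_{k-1}\le\max_{f\in T}\E Z_k(f)^-$. Sum over $k$.
\end{proof}

Two textbook facts are also used. The first is the bounded differences
inequality \cite[Theorem~6.2]{BLM}. If $S$ is a function of $n$ independent
variables that changes by at most $1$ when one of them is changed, then for
all $x>0$,
\begin{equation}\label{eq:mcd}
\bP(S\ge\E S+x)\le\exp(-2x^2/n)\enspace.
\end{equation}
The second is the symmetrization and contraction bound for empirical means,
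reproved in Appendix~\ref{app:sym}. For $J\subset\cI$ and finite
$T\subset F$,
\begin{equation}\label{eq:sym}
\E\max_{f\in T}\sum_{i\in J}\big(P_i\cL_f-\cL_f(X_i,Y_i)\big)
\le2L\,\E\max_{f\in T}\sum_{i\in J}\sigma_i(f-f^*)(X_i)\enspace.
\end{equation}

\begin{Proposition}\label{prop:sto}
Under the hypotheses of Theorem~\ref{thm:main},
$\bP(\Omega_K)\ge1-\exp(-K/224)$.
\end{Proposition}

\begin{proof}
Let $\cK=\{k:B_k\subset\cI\}$, $n=|\cK|$ and $J=\bigcup_{k\in\cK}B_k$. Then
$n\ge K-|\cO|\ge4K/7$ and $|J|=nN/K\ge N/2$. The processes
$Z_k(f)=(P-P_{B_k})\cL_f$, $k\in\cK$, are independent and centered by
Assumption~\ref{a:inliers}. Define
\[
S=\sup_{f\in\cF}\sum_{k\in\cK}\mathbf 1\{Z_k(f)>t\}\enspace.
\]
If $S<n/8$, every $f\in\cF$ has more than $7n/8\ge K/2$ good blocks, so
$\Omega_K$ holds. To bound $\E S$, we estimate the two terms in
Lemma~\ref{lem:key} for a finite set $T\subset\cF$.

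For $f\in\cF$, the bound $|\cL_f|\le L|f-f^*|$, Assumption~\ref{a:inliers}
and the definition of $C_{K,r}$ give
$\E Z_k(f)^2\le L^2\rho^2K/N\le\rho^4/(864A^2)=t^2/96$. Since $Z_k(f)$ is
centered,
\begin{equation}\label{eq:var}
\E Z_k(f)^-=\tfrac12\,\E|Z_k(f)|\le\frac{t}{2\sqrt{96}}\enspace.
\end{equation}

Next, let $r$ belong to the set in \eqref{eq:comp}. By convexity of $F$,
\[
\cR_J(\rho)\le\max(1,\rho/r)\,\cR_J(r)\le\gamma|J|\,r\max(r,\rho)\enspace.
\]
Letting $r$ tend to the infimum of that set, which is at most $\rho$, gives
$\cR_J(\rho)\le\gamma\rho^2|J|$. Hence, by \eqref{eq:sym},
\begin{equation}\label{eq:emp}
\E\max_{f\in T}\sum_{k\in\cK}Z_k(f)\le\frac{2LK}{N}\,\cR_J(\rho)
\le2L\gamma\rho^2n=\frac{6nt}{575}\enspace.
\end{equation}

Since $\mathbf 1\{z>t\}\le z^+/t$, Lemma~\ref{lem:key}, \eqref{eq:var} and
\eqref{eq:emp} yield
\[
\E S\le n\Big(\frac{6}{575}+\frac1{2\sqrt{96}}\Big)
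\le n\,(0.0105+0.0511)\le\frac n{16}\enspace.
\]
Changing the data in one block changes $S$ by at most $1$. By
\eqref{eq:mcd} with $x=n/16$,
\[
\bP(S\ge n/8)\le\exp(-n/128)\le\exp(-K/224)\enspace.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Combine Lemma~\ref{lem:det} and Proposition~\ref{prop:sto}, recalling that
$\rho^2=C_{K,r}$ and $2t=2C_{K,r}/(3A)$. \qed

\begin{Remark}\label{rem:div}
If $K$ does not divide $N$, use blocks of size $m=\lfloor N/K\rfloor$ and
discard the remaining data. The risk bounds still hold, with the original
$N$ in $C_{K,r}$, with probability at least $1-\exp(-K/753)$. Indeed,
$Km>N/2$, so \eqref{eq:var} holds with $48$ in place of $96$. As
$|\cI|\ge N/2$, the set $J$ lies in some $J'\subset\cI$ with
$N/2\le|J'|\le Km$, and $\cR_J\le\cR_{J'}$ by Jensen's inequality. So the
left-hand side of \eqref{eq:emp} is at most
$(2L/m)\cR_{J'}(\rho)\le6Kt/575\le21nt/1150$. This gives $\E S\le n/11$, and
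\eqref{eq:mcd} with $x=3n/88$ concludes.
\end{Remark}

\section{Proof of inequality~\eqref{eq:sym}}\label{app:sym}

This is the classical two-point argument \cite{LT,MZ}, included so that the
constant can be checked. Replace the summands on the left of \eqref{eq:sym},
one at a time, by $2L\sigma_i(f-f^*)(X_i)$. At step $i$, condition on the
other summands and call their sum $h\in\R^T$. Write
$\xi(f)=\cL_f(X_i,Y_i)$ and $u(f)=L(f-f^*)(X_i)$, so that
$|\xi(f)-\xi(g)|\le|u(f)-u(g)|$. By convexity of the maximum and Jensen's
inequality,
\begin{align*}
\E\max_T(h+\E\xi-\xi)
&\le\tfrac12\,\E\max_T(h+2\xi)+\tfrac12\,\E\max_T(h-2\xi)\\
&=\tfrac12\,\E\max_{f,g\in T}\big[h(f)+h(g)+2\xi(f)-2\xi(g)\big]\\
&\le\tfrac12\,\E\max_{f,g\in T}\big[h(f)+h(g)+2|u(f)-u(g)|\big]
=\E\max_T(h+2\sigma_iu)\enspace.
\end{align*}
In the last equality, the absolute value is dropped by symmetry in $f$ and
$g$. No replacement decreases the expected maximum, which proves
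\eqref{eq:sym}. \qed

\end{document}
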